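# Constant rate and constant force interface depinning have the same roughness exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vázquez and Sotolongo-Costa argued that a linear interface driven at constant rate belongs to the universality class of constant force depinning. We prove this for the roughness, on a lattice with bounded short-range disorder. Let $W_L$ be the typical height reached from a flat start, at the critical force, in a box of size $L$. In every dimension $d\ge2$ we show that $W_L$ determines, up to subpolynomial factors, the width of all pinned configurations reached from below, simultaneously for all forces and boundary conditions. No scaling hypothesis is needed. It follows that if $W_L$ has an exponent $\zeta$, then boundary pinning, local and global restoring forces, and constant force driving all have this exponent, with no multiscaling. The same holds in $d=1$ provided $\zeta\ge1$.

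## I. Introduction

Sandpiles, domain walls and other systems showing self-organized criticality (SOC) are driven by a slowly increasing field, whereas the theory of linear interface depinning (LID) was built for a constant force [1,2]. Vázquez and Sotolongo-Costa [3] rewrote several SOC models as an interface driven at constant rate, held back by a pinned boundary or by a restoring force. They concluded that the driving mechanism does not affect the exponents. Their argument approximates the position at which the noise is evaluated and then borrows the constant force renormalization group (RG) analysis.

Later work has supported this conclusion. Stochastic sandpiles have been mapped to depinning at the level of field theory [4], and simulations have compared the constant force and constant velocity ensembles [5]. The values of the exponents have been corrected [6,7].

The rigorous literature deals mostly with thresholds. It establishes pinning at small forces and ballistic motion under suitable criteria [8–11]. For the activated random walk sandpile in $d=1$, the driven and fixed-energy critical densities are known to agree [12], and Johnson, Junge and Meisel proved that the density is close to critical on subintervals [13]. They conjecture that one exponent governs several kinds of fluctuations. Scaling relations have been proved for interfaces in equilibrium [14]. We know of no earlier proof that two ways of driving a disordered interface produce the same roughness.

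The difficulty is that the driving selects the position of the interface according to the disorder, and each protocol selects differently. We avoid describing this selection by proving bounds that hold for all positions at once.

Section II introduces the constant force model and its threshold. Section III states and proves the main theorem. Section IV applies it to each protocol. Section V compares the results with earlier work, and Section VI concludes.

## II. Constant force LID models

The heights $h_x\in\mathbb R$ live on $\mathbb Z^d$ or on a torus. They start from zero and move only forward:

$$\partial_t h_x=\big[\Delta h_x+F_x+\eta_x(h_x)\big]_+,\qquad \Delta h_x=\sum_{y\sim x}(h_y-h_x).\tag{1}$$

The pinning forces $\eta_x(\cdot)$ are independent copies of a stationary process with Lipschitz paths and $|\eta|\le A$. Its values on $(-\infty,s]$ and $[s+1,\infty)$ are independent. The letter $C$ denotes large constants that depend only on $d$, $A$ and the small exponent $\alpha$ introduced below.

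A *cube of radius $L$* is a translate $Q$ of $\Lambda_L=\{|x|_\infty<L\}$. Its outer boundary is $\partial Q$, and $\bar Q=Q\cup\partial Q$. We write $H_Qb$ for the harmonic extension of boundary data $b$, $G_Q$ for the Green function of $-\Delta$, and $\tau_Q=G_Q1$. For $Q=\Lambda_L$ put $\mathrm{dist}(x)=L-|x|_\infty$. We use these standard estimates [15]:

- $\tau_Q\le L^2/2$ and $\tau_Q\le L\,\mathrm{dist}$.
- For $|x|_\infty\le L/2$, $\tau_Q(x)\ge L^2/C$ and $G_Q(0,x)\ge L^{2-d}/C$.
- Harmonic measure from the center gives each boundary site mass at most $CL^{1-d}$.
- If $Q'\subset Q$ has radius $r$, then $G_Q1_{Q'}\le Cr^2(L/r)^\sigma\log(2L/r)$, where $\sigma=\max(2-d,0)$.

### A. Barriers

A function $f$ on $\bar Q$ is a *barrier at force $F$* if $\Delta f+F+\eta(f)\le0$ in $Q$. The pointwise minimum of two barriers is a barrier. Hence there is a least barrier $u_Q^F[b]$ with boundary values $b$. It is nondecreasing in $b$ and $F$, and the maximum principle gives

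$$\big|u_Q^F[b]-H_Qb-F\tau_Q\big|\le A\tau_Q.\tag{2}$$

On any subcube, $u_Q^F[b]$ is the least barrier for its own boundary values, since otherwise it could be lowered there.

Shifting each $\eta_x$ by a deterministic amount preserves the law of the disorder. This is the statistical tilt symmetry [2,16]. It implies that

$$u_Q^F[b]-H_Qb-F\tau_Q\ \text{ has the same law for all deterministic } b \text{ and } F.\tag{3}$$

### B. The critical force

**Proposition 1.** *There is $F_c\in[-A,A]$ such that $\max|u^{F_c}_{\Lambda_L}[0]|\le CL^{23/12}$ with probability at least $1-C\exp(-L^{1/10}/C)$.*

*Proof.* We first prove concentration. Let $X(a)=u^0_{\Lambda_\ell}[a](0)$ for constant boundary data $a$. Put $w=\ell^{9/5}$ and $Z=w^{-1}\int_0^wX(a)\,da$. Reveal the disorder one layer $\{x_1=j\}$ at a time.

Suppose $\eta$ and $\eta'$ differ only in layer $j$. Put $\phi(x)=-2A(x_1-j)_+$ and $\eta''_x(s)=\eta'_x(s+\phi_x)$. The function $\Delta\phi$ equals $-2A$ on layer $j$ and vanishes elsewhere. So if $f$ is a barrier for $\eta''$, then $f+\phi$ is a barrier for $\eta$. Since $-4A\ell\le\phi\le0$, we get $X(a;\eta)\le X(a+4A\ell;\eta'')$. With (2) this gives

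$$Z(\eta)\le Z(\eta'')+C\ell^3/w.$$

Only unrevealed layers were shifted, so $\eta''$ and $\eta'$ have the same conditional law. The martingale increments of $Z$ are therefore at most $C\ell^3/w$, and Azuma's inequality applies over the fewer than $2\ell$ layers.

Now $X(0)\le Z$, and $\mathbb EZ=\mathbb EX(0)+w/2$ by (3). Using also the window $[-w,0]$, we obtain

$$\mathbb P\big(|X(0)-\mathbb EX(0)|>2\ell^{9/5}\big)\le C\exp(-\ell^{1/5}/C).\tag{4}$$

Define $F_\ell\in[-A,A]$ by $\mathbb E\,u^{F_\ell}_{\Lambda_\ell}[0](0)=0$. Take $\ell^2\le L\le\ell^4$, and put $u=u^{F_\ell}_{\Lambda_L}[0]$ and $\delta=\ell^{-1/6}$.

Suppose $m=\max(u-\delta\tau_{\Lambda_L})>2AL\ell$. By (2), the maximum is attained at a point $x$ with $\mathrm{dist}(x)>\ell$. There,

$$u(x)\le u^{F_\ell}_{x+\Lambda_\ell}\big[\delta\tau_{\Lambda_L}+\lceil m\rceil\big](x).$$

Apply (3), (4) and a union bound over $x$ and $\lceil m\rceil$. Outside an event of probability $C\exp(-\ell^{1/5}/C)$, the right side is at most

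$$\delta\tau_{\Lambda_L}(x)+\lceil m\rceil-\delta\ell^2/C+2\ell^{9/5}.$$

For large $\ell$ this is less than $u(x)$, a contradiction. The same argument applies to the minimum of $u+\delta\tau_{\Lambda_L}$. Thus $\max|u|\le C\ell^{-1/6}L^2$ outside such an event.

Taking expectations gives $|F_L-F_\ell|\le C\ell^{-1/6}$ for $\ell^2\le L\le\ell^4$. Hence $F_\ell$ converges to a limit $F_c$, with $|F_\ell-F_c|\le C\ell^{-1/6}$. Take $\ell=\lfloor\sqrt L\rfloor$ and use (3). ∎

For $F>F_c$, Proposition 1 and (3) give $u^F_{\Lambda_L}[0](0)\to\infty$ almost surely, so there is no nonnegative barrier on $\mathbb Z^d$. Pinning below $F_c$ is shown in Section IV C.

Now run (1) in $\Lambda_L$ at force $F_c$, with zero boundary values. The interface converges to the least nonnegative barrier. Let $m_L$ be its maximal height, and define

$$W_L=\max\{1,\ \text{smallest median of }m_L\},\qquad W_L^*=\max_{r\le L}\,(L/r)^\sigma\,W_r.\tag{5}$$

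The sequence $W_L$ is nondecreasing, so $W^*_L=W_L$ for $d\ge2$. Proposition 1 and (3) give $W_L\le CL^{23/12}$. The constant force roughness exponent, when it exists, is defined by $W_L=L^{\zeta+o(1)}$. In particular $\zeta<2$.

## III. Constant rate LID model

The three constant rate protocols of [3] are

$$F_x=ct\ \ \text{(pinned boundary)},\qquad F_x=ct-\epsilon h_x,\qquad F_x=ct-\epsilon\bar h,\tag{6}$$

where $\bar h$ is the mean height. The last is the Barkhausen model of [17].

We use only two properties of the states that they produce.

First, if the force is $F$ and all velocities are at most $v$, then $h$ is a barrier at force $F-v$.

Second, the interface cannot cross a barrier [18]; this is the comparison principle for (1). Call $h$ *minimal at $F$ in $Q$* if $h\le u^F_{Q'}[h]$ on every cube $Q'\subset Q$. A state of (1) is minimal if the force has never exceeded $F$ and these barriers lie above the initial condition. Least barriers are also minimal.

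We compare $h$ with the solution of the problem in which the disorder is replaced by the constant $-F_c$:

$$\psi_Q^F[h]=H_Qh+(F-F_c)\tau_Q.$$

In sandpile language $z=\Delta h+F$ is the local load, and $\psi-h=G_Q(z-F_c)$ measures its fluctuations.

Call $(Q,F,h)$ *admissible* if $Q\subset[-N,N]^d$, $|F|\le N$ and $|h|\le N^3$.

**Theorem 1.** *Fix $\alpha>0$ and let $N$ be large. With probability at least $1-\exp(-(\log N)^2/C)$, the following hold for all admissible $(Q,F,h)$. Here $L$ is the radius of $Q$ and $\psi=\psi_Q^F[h]$.*

*(a) If $h$ is minimal at $F$, then $h-\psi\le N^\alpha W_L$.*

*(b) If $h$ is a barrier at $F$, then $\psi-h\le N^\alpha W^*_L$.*

*(c) If $h$ is a barrier at $F$ and $L\ge\log^2N$, then $\max|h-\psi|\ge\frac12W_{\lfloor L/\log^2N\rfloor}-4$.*

For the rest of this section we absorb $F_c$ into $\eta$, so that $F_c=0$ and $|\eta|\le2A$. We write $u_r=u^0_{\Lambda_r}[0]$ and omit the force when it is zero.

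### A. From one boundary condition to all

**Lemma 1.** *Let $X\ge2$. There is a family of at most $\exp(C\log^dX)$ functions that approximates, within $1$ on $\bar\Lambda_r$, every function harmonic in $\Lambda_{2r}$ and bounded by $X$.*

*Proof.* Expand the boundary values on each face in a discrete sine series. The coefficients are at most $CX$. The harmonic extension of the mode with index $k\in\mathbb N^{d-1}$ is at most $e^{-|k|/C}$ on $\bar\Lambda_r$. Discard the modes with $|k|>C\log X$ and round the remaining $C\log^{d-1}X$ coefficients. ∎

We use this lemma to *round* profiles. Suppose $\Delta\psi=-F$ in the double of a cube $Q'$, with $\psi$ and $F$ bounded by a fixed power of $N$. Round $F$, in either direction, to $F'\in N^{-2}\mathbb Z$, and apply Lemma 1 to $\psi+F|x|^2/2d$. This gives a pair $(b,F')$, from a deterministic list of length $\exp(C\log^dN)$, such that

$$|b-\psi|\le2,\qquad |\psi^{F'}_{Q'}[b]-\psi|\le3\qquad\text{on }\bar Q'.\tag{7}$$

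We also need the function

$$\beta_L(x)=\sum_{i=1}^d\big[\log(1+L-x_i)+\log(1+L+x_i)\big].$$

It satisfies $0\le\beta_L\le C\log(2L)$ on $\bar\Lambda_L$, and $-\Delta\beta_L\ge(1+\mathrm{dist})^{-2}$ in $\Lambda_L$.

**Lemma 2.** *Let $\ell\le N$, $T\ge1$ and $p=\max_{r\le\ell}\mathbb P(u_r(0)>T)$. Outside an event of probability $p\exp(C\log^dN)$, every admissible minimal $h$ satisfies*

$$h-\psi\le CT(\log N+L^2/\ell^2).$$

*If instead $p=\max_{r\le\ell}\mathbb P(u_r(0)<-T)$, the same bound holds for $\psi-h$, for every admissible barrier.*

*Proof.* Center $Q$ at the origin and put $B=\beta_L+(dL^2-|x|^2)/\ell^2\ge0$. Suppose that $m=\max(h-\psi-C_1TB)$ is positive, and attained at $x\in Q$.

Let $Q'=x+\Lambda_r$ with $r=\min(\ell,\max(1,\lfloor\mathrm{dist}(x)/2\rfloor))$. On $Q'$ we have $-\Delta B\ge1/(Cr^2)$, so

$$B(x)-H_{Q'}B(x)\ge1/C.\tag{8}$$

If $\mathrm{dist}(x)\ge2$, round $\psi+m$ to $(b,F')$ with $F'\ge F$. Minimality gives

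$$h(x)\le u^{F'}_{Q'}[b+2+C_1TB](x).$$

Apply (3) and a union bound over $Q$, $x$ and $(b,F')$. Outside the stated event, the right side is at most

$$\psi(x)+m+C_1T\,H_{Q'}B(x)+T+5.$$

If $\mathrm{dist}(x)=1$, the same bound follows from (2), with $A$ in place of $T+5$.

But $h(x)=\psi(x)+m+C_1TB(x)$, which contradicts (8) when $C_1$ is large. For barriers, use $h\ge u^F_{Q'}[h]$ and reverse the signs. ∎

### B. Proof of (a)

Let $r\le\ell$, and consider the height intervals of length $W_\ell$ that start at $j(W_\ell+2)$, for $j=0,1,\dots$. Each of them contains all the values of some barrier on $\bar\Lambda_r$ with probability at least $1/2$. These events are independent, and any such barrier lies above $u_r$. Hence

$$\mathbb P\big(u_r(0)>j(W_\ell+2)\big)\le2^{-j}.$$

Take $j=\lceil\log^{d+2}N\rceil$ in Lemma 2. Outside an event of probability $\exp(-\log^{d+1}N)$, for all $\ell\le N$ and all admissible minimal $h$,

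$$h-\psi\le CW_\ell\,\log^{d+2}N\,\big(\log N+L^2/\ell^2\big).\tag{9}$$

The choice $\ell=L$ proves (a).

### C. Proof of (c)

Put $r=\lfloor L/\log^2N\rfloor$ and $s=W_r/2-4$. Suppose that a barrier satisfies $|h-\psi|\le s$.

Round $\psi$ on the concentric cube $Q'$ of radius $\lfloor L/2\rfloor$, with $F'\le F$, and put $\psi'=\psi^{F'}_{Q'}[b]$. Then $h-\psi'+s+3$ takes values in $[0,W_r-2]$. It is a barrier at the critical force for the disorder shifted by $\psi'-s-3$.

The cube $Q'$ contains at least $(\log N)^{2d}/C$ disjoint cubes of radius $r$. For a fixed pair $(b,F')$, each of them contains such a barrier with probability at most $1/2$, independently, by (5). A union bound over $Q$ and $(b,F')$ gives total probability at most $\exp(-(\log N)^2/C)$. This proves (c).

### D. Proof of (b)

This is the main step. The quantity $W_L$ says nothing directly about strong regions, where the interface lags far behind $\psi$. We first show that they are polynomially rare, and then improve this by induction on the scale.

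Take $\alpha<1/10$. It suffices to prove (b) with $N^{7\alpha}$ in place of $N^\alpha$.

**Lemma 3.** *For large $N$ and all $r\le N$,*

$$q:=\frac1{|\Lambda_r|}\sum_{y\in\Lambda_r}\mathbb P\big(u_r(y)<-N^{4\alpha}W_r\big)\le N^{-\alpha/4}.$$

*Proof.* Let $\rho=2\lceil N^\alpha\rceil r$, $R=\rho^{30}$ and $U=u_R$. For $Q=x+\Lambda_\rho$ put $v=H_QU-U$.

The average of $v$ over $Q$ equals $\Delta(k*U)(x)$, where $k=\tau_{\Lambda_\rho}/|\Lambda_\rho|$. By Proposition 1, with probability tending to one, $|k*U|\le C\rho^2R^{23/12}=o(R^2)$. So $\Delta(k*U)$ cannot exceed $1$ throughout $\Lambda_{R/2}$. Choose $Q$ on which the average of $v$ is at most $1$.

Apply (9) with $R$ in place of $N$ and $\ell=r$. It gives $v\ge-S$ on $Q$, where $S=N^{3\alpha}W_r$. Put $t=N^{4\alpha}W_r$. By Markov's inequality, $v\ge t/2$ on a fraction at most $CS/t$ of $Q$.

The concentric cube of radius $\rho/2$ contains $n_0\ge N^\alpha$ disjoint cubes $Q_i$ of radius $r$, which fill a fixed fraction of $Q$. Let $\varphi$ approximate $H_QU$ as in Lemma 1, and put $b=\varphi+S+1$. Then $U\le u_{Q_i}[b]$.

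Let $X_i$ be the fraction of sites of $Q_i$ at which $u_{Q_i}[b]-H_{Q_i}b<-t$. At those sites $v\ge t-S-2\ge t/2$. So the mean of the $X_i$ is at most $CS/t$.

For fixed $Q$ and $\varphi$, the $X_i$ are independent, and each has expectation $q$ by (3). By Hoeffding's inequality their mean is at least $q-n_0^{-1/3}$, except with probability $\exp(-2n_0^{1/3})$. This survives a union bound over $Q$ and $\varphi$. Hence $q\le CN^{-\alpha}+N^{-\alpha/3}$. ∎

Fix $L\le N$ and set

$$n=\lceil\log^{d+3}N\rceil,\qquad K=\lceil(\log N)^{(d+6)/\alpha}\rceil,\qquad k=\lceil3/\alpha\rceil,$$

$$S_j=K^{2+(\sigma+\alpha)j}\,N^{5\alpha}\max_{r\le L}r^{-\sigma}W_r.$$

Let $E_j$ be the event that $\psi-h\le S_j$ for all admissible barriers in cubes of radius at most $K^j$. Let $p_j$ be the probability that $E_j$ fails. By (2), $p_j=0$ for $j\le k+1$. We claim that for $j>k$ with $K^j<L$,

$$p_{j+1}\le e^{C\log^dN}(p_j+e^{-n}).\tag{10}$$

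There are at most $\log N$ steps, so (10) keeps every $p_j$ below $e^{-n/2}$. We may use this bound inductively. At the first $j$ with $K^j\ge L$ we have $S_j\le N^{7\alpha}W^*_L$, and a union bound over $L$ then proves (b).

To prove (10), put $r=\lfloor K^j/10\rfloor$ and $T=S_j/K^2$. Note that $T\ge N^{5\alpha}W_r$.

*Step 1: one block.* We show that

$$\mathbb P\Big(\min_{|y|_\infty\le r/2}u_r(y)<-T\Big)\le2N^{-\alpha/8}.\tag{11}$$

Let $\theta$ be the fraction of sites of $\Lambda_r$ at which $u_r<-T/2$. By Lemma 3, $\theta\le N^{-\alpha/8}$ except with probability $N^{-\alpha/8}$.

On $E_j$ we have $u_r\ge-S_j$. On $E_{j-k}$, for $|y|_\infty\le r/2$ and $s\le r':=K^{j-k}$,

$$u_r(y)\ge H_{y+\Lambda_s}u_r(y)-S_{j-k}.$$

Average this over $s\in[r'/2,r']$. The averaged harmonic measure has atoms at most $C/r'^d$, so

$$u_r(y)\ge-T/2-C\theta K^{kd}S_j-S_{j-k}.$$

Since $S_j=K^2T$ and $S_{j-k}\le T/K$, this exceeds $-T$. This proves (11).

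*Step 2: few blocks are bad.* Fix $\rho\le\min(K^{j+1},N)$ and put

$$B_0=C_1S_j\beta_\rho+C_1T(d\rho^2-|x|^2)/r^2.$$

The *blocks* are the cubes $Q_z=z+\Lambda_r$ with $z\in\lfloor r/2\rfloor\mathbb Z^d$ and $z+\Lambda_{2r}\subset\Lambda_\rho$. There are at most $CK^d$ of them.

By Lemma 1, the harmonic functions $\varphi$ on $z+\Lambda_{2r}$ with $|\varphi|\le K^5T$ are approximated within $T$ by $\exp(C\log^dK)=N^{o(1)}$ functions $\varphi'$. Call $Q_z$ *bad* if, for one of the data $b=-B_0-\varphi'-T$, we have $u_{Q_z}[b]-H_{Q_z}b<-T$ at some $x$ with $|x-z|_\infty\le r/2$.

In a good block, for every such $\varphi$ and $x$,

$$u_{Q_z}[-B_0-\varphi](x)\ge-H_{Q_z}B_0(x)-\varphi(x)-3T.\tag{12}$$

By (3) and (11), a block is bad with probability at most $N^{-\alpha/9}$. Disjoint blocks are independent, and each block meets at most $C$ others. So the probability of $n$ or more bad blocks is at most

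$$(CK^dN^{-\alpha/9})^{n/C}\le e^{-n}.$$

*Step 3: few bad blocks cannot hold the interface back.* Let $\mathcal B$ be the union of the bad blocks, and put

$$B=B_0+C_1S_j\,r^{-2}\,G_{\Lambda_\rho}1_{\mathcal B}.$$

Each of the three terms of $B$ is nonnegative and superharmonic. We claim that $-u_\rho\le B$ on $E_j$. Otherwise $m=\max(-u_\rho-B)$ is positive and attained at some $x\in\Lambda_\rho$.

If $Q'\subset\Lambda_\rho$ is centered at $x$ and has radius at most $10r$, then $E_j$ implies

$$B(x)-H_{Q'}B(x)\le S_j.\tag{13}$$

When $\mathrm{dist}(x)>10r$, let $z$ be the grid point nearest to $x$. There are three cases, and each is contradictory for large $C_1$.

1. Suppose $\mathrm{dist}(x)\le10r$. Take $Q'$ of radius $\mathrm{dist}(x)$. The term $\beta_\rho$ makes the left side of (13) at least $C_1S_j/C$.

2. Suppose $\mathrm{dist}(x)>10r$ and $z+\Lambda_{2r}$ meets $\mathcal B$. Take $Q'$ of radius $10r$. Its inner half contains a bad block, so the left side of (13) is again at least $C_1S_j/C$.

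3. Otherwise $Q_z$ is good, and $\varphi=m+B-B_0$ is harmonic in $z+\Lambda_{2r}$.

   To bound $\varphi$, run the argument with every block declared bad. Then only cases 1 and 2 occur, and they give $-u_\rho\le CK^2S_j$. Hence $0\le\varphi\le CK^2S_j\le K^5T$.

   Since $u_\rho\ge-B_0-\varphi$, with equality at $x$, (12) gives $B_0(x)-H_{Q_z}B_0(x)\le3T$. But the quadratic term of $B_0$ makes this at least $C_1T/C$.

This proves the claim. With fewer than $n$ bad blocks, the Green function estimate gives $B\le T':=CnK^\sigma S_j\log N$. Therefore

$$\mathbb P(u_\rho(0)<-T')\le p_j+e^{-n}\qquad\text{for all }\rho\le\min(K^{j+1},N).$$

Apply Lemma 2 with $\ell=\min(K^{j+1},N)$. Since $CT'\log N\le K^{\sigma+\alpha}S_j=S_{j+1}$, we obtain (10). This completes the proof of Theorem 1. ∎

## IV. Phase diagram and scaling exponents

We now assume that the constant force exponent exists, $W_L=L^{\zeta+o(1)}$, with $\zeta\ge1$ if $d=1$. Then $W^*_L=L^{\zeta+o(1)}$ as well.

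In each case below there is one large length $\xi$. System sizes, forces and heights are bounded by a fixed power of $\xi$, and we take $N$ to be such a power. The theorem applies to each cube of a torus separately, and a union bound covers all of them.

We write $X\doteq\xi^a$ if, for every $\gamma>0$,

$$\xi^{a-\gamma}\le1+X\le\xi^{a+\gamma}$$

outside an event of probability smaller than any power of $1/\xi$.

### A. Case $\epsilon=0$

Pin the boundary of $\Lambda_R$, and let $F=ct\ge A$. Barriers with nonnegative boundary values are then superharmonic, hence nonnegative. So $h(t)$ is minimal.

At any time when all velocities are at most $R^{-2}$, Theorem 1 gives

$$\max\big|h-(ct-F_c)\tau_{\Lambda_R}\big|\doteq R^\zeta.\tag{14}$$

Likewise $\max|h-\psi_Q^F[h]|\doteq L^\zeta$ in every subcube of radius $L\ge R^\gamma$.

Such times are typical for slow driving. Indeed $h\le(ct+A)\tau_{\Lambda_R}$, so some velocity exceeds $R^{-2}$ during a total time of at most $C(ct+A)R^{d+4}$. This is a vanishing fraction of $t$ if $c\ll R^{-d-4}$.

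For $d\ge2$ the implication also runs backward. If the left side of (14) obeys a power law, then Theorem 1 shows that $W_L$ obeys the same one.

### B. Case $\epsilon>0$

Take the local restoring force and put $\xi=\epsilon^{-1/2}$. Let the torus have side at least $\xi^2$, and let $ct\ge A$. Consider a time at which all velocities are at most $\epsilon$. We show that

$$\max h-\min h\doteq\epsilon^{-\zeta/2},\qquad \max_x|F_x-F_c|\le\epsilon^{1-\zeta/2-o(1)}.\tag{15}$$

Measure heights by $y=h-(ct-F_c)/\epsilon$, so that the force is $F_c-\epsilon y$. Put $S=N^\alpha W^*_{\lceil\xi\rceil}$. We use cubes $Q$ of radius $\lfloor\xi/2\rfloor$. For them $\epsilon\tau_Q\le1/8$, and $\epsilon\tau_Q\ge1/C$ at the center.

Let $m=\max y$, and suppose $m\ge3S$. Center $Q$ at the maximum, and let $f$ be the least barrier with boundary value $m$ at force $F_c-\epsilon m/2$. By (a) and (b),

$$\big|f-m+\tfrac12\epsilon m\tau_Q\big|\le S.$$

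In particular $f\ge m/2$. So $f$ lies above the initial condition, and it is a barrier for the actual force at all earlier times. Thus $y\le f$. At the center this gives $m\le CS$.

Next let $m=-\min y$, and suppose $m\ge4S$. Center $Q$ at the minimum, and let $f$ be the least barrier with boundary value $-m$ at force $F=F_c+\epsilon m/4$. By (a), $f\le-m/2$. Wherever $y<f$, the actual force exceeds $F+\epsilon$. So $\min(y,f)$ is a barrier at $F$, and hence $f\le y$. At the center, (b) gives $m\le CS$.

This proves both upper bounds in (15). It also shows that $h$ is a barrier at force $F_c-C\epsilon S$. Apply (c) in a cube of radius $L=\xi^{1-\gamma}$:

$$1+\max h-\min h\ge L^{\zeta-o(1)}-C\epsilon SL^2.$$

Since $\zeta<2$, the last term is negligible when $\alpha$ is small compared with $\gamma$. Letting $\gamma\to0$ proves (15).

### C. Constant force

Let $|F-F_c|=\delta$ and $\xi=\delta^{-1/(2-\zeta)}$, on a torus of side at least $\xi^2$.

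*Below the threshold* the interface is pinned, with

$$\max h(\infty)\doteq\xi^\zeta.\tag{16}$$

To see this, put $r=\lceil\xi^{1+\gamma}\rceil$, so that $N^\alpha W^*_r\ll\delta r^2$ for small $\alpha$. Suppose $\max h$ reaches $\delta r^2$ at a site $x$. By (a) and (b), the least barrier in $x+\Lambda_r$ with boundary value $\delta r^2$ is nonnegative, and is strictly below $\delta r^2$ at $x$. The interface cannot have crossed it, a contradiction. The lower bound follows from (c) at radius $\xi^{1-\gamma}$, as in case B.

*Above the threshold*, consider times at which $\min h\ge A\xi^2$. By (2), $h$ is then minimal in all cubes of radius $L\le\xi$. So (a) gives

$$h(x)-H_{x+\Lambda_L}h(x)\le N^\alpha W_L+\delta L^2.$$

The left side sums to zero over the torus. Therefore, whatever the velocity,

$$\text{the spatial mean of }\big|h(x)-H_{x+\Lambda_L}h(x)\big|\text{ is at most }L^{\zeta+o(1)}\quad\text{for }\xi^\gamma\le L\le\xi.$$

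Moreover, if $\xi^\gamma\le L\le\xi^{1-\gamma}$ and all velocities in a cube $Q$ of radius $L$ are at most $L^{-2}$, then (a)–(c) give

$$\max_Q|h-H_Qh|\doteq L^\zeta.\tag{17}$$

### D. Global restoring force

On a torus of side $M$, the force $F(t)=ct-\epsilon\bar h$ is uniform in space but not monotone in time. Consider a time at which $F$ equals its running maximum, all velocities are at most $M^{-2}$, and $\min h\ge AM^2$. Then $h$ is minimal at $F$ and is a barrier at $F-M^{-2}$.

Apply (a) in a cube of radius $\lfloor M/3\rfloor$ centered at the highest site, and (b) in one centered at the lowest site. This gives

$$|F-F_c|\le M^{\zeta-2+o(1)}.$$

Consequently (17) holds in every cube with $M^\gamma\le L\le M^{1-\gamma}$.

### E. Absence of multiscaling

The exceptional events are smaller than any power, so all disorder moments of the widths above scale with the same $\zeta$.

Spatial averages do as well. Let $\zeta>0$, let $h$ be a minimal barrier in $Q=\Lambda_{2L}$, and put $v=h-\psi^F_Q[h]$. On $\bar\Lambda_L$ we have $h-\psi^F_{\Lambda_L}[h]=v-H_{\Lambda_L}v$. So (c) provides a site $x\in\bar\Lambda_L$ with $|v(x)|\ge L^{\zeta-o(1)}$.

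By (a) and (b), $|H_{x+\Lambda_s}v(x)|\ge|v(x)|/2$ for $s\le L^{1-\gamma}$. Averaging over $s$ as in Step 1, the mean of $|v|$ over $Q$ is at least $L^{\zeta-d\gamma-o(1)}$. Thus the mean, root mean square and maximal deviations all have exponent $\zeta$.

## V. Discussion

Table I collects the results. They confirm, for the roughness, the universality proposed in [3], with one correlation length $\delta^{-1/(2-\zeta)}$ for the constant force and another, $\epsilon^{-1/2}$, for the local restoring force. The bound on the force in (15) has the exponent predicted by the functional RG and discussed in [5].

| Driving | Length | Width |
|---|---|---|
| Constant rate, pinned boundary | $R$ | $R^\zeta$ |
| Constant rate, local restoring force | $\epsilon^{-1/2}$ | $\epsilon^{-\zeta/2}$ |
| Constant rate, global restoring force | $L\ll M$ | $L^\zeta$ |
| Constant force $F_c-\delta$ | $\delta^{-1/(2-\zeta)}$ | $\delta^{-\zeta/(2-\zeta)}$ |
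| Constant force $F_c+\delta$, slow cubes | $L\ll\delta^{-1/(2-\zeta)}$ | $L^\zeta$ |

*Table I. Widths obtained in Section IV, up to subpolynomial factors and under the conditions stated there.*

The closest rigorous work is [13]. It bounds density fluctuations of a one-dimensional sandpile by any fixed fraction of the volume, using a union bound over the inputs to a subinterval. Lemma 2 follows that idea, with Lemma 1 making it affordable in higher dimensions. Theorem 1 goes further by identifying the scale of the fluctuations from both sides.

Several other tools are borrowed. The use of tilt symmetry in rigorous arguments parallels [14]. Comparison with test functions at a mesoscopic scale comes from the homogenization of nonlinear elliptic equations [19,20]. Martingale concentration is a standard tool for first-passage problems [21]. The treatment of a few bad blocks follows the pattern of multiscale analysis [22].

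The results have the following limits.

- We do not compute $\zeta$, nor prove that $\log W_L/\log L$ converges. Theorem 1 does not require this, but Section IV does. The value $(4-d)/3$ used in [3] is known to receive corrections [6].
- In $d=1$ the equality of exponents requires $\zeta\ge1$. This agrees with [3] and with the numerical value $5/4$ [7], but we have not proved it.
- The noise is bounded rather than Gaussian, and the heights are continuous. Integer-valued automata are not covered.
- The lower bounds concern slowly moving regions. We prove nothing about the dynamic, velocity or avalanche exponents.

## VI. Summary and conclusions

A single sequence $W_L$, defined at constant critical force, controls from both sides the width of every pinned configuration reached from below. The bounds hold simultaneously for all boundary conditions and forces, so they are insensitive to how the interface was driven. Constant rate and constant force LID therefore share their roughness exponent whenever it exists, in every dimension $d\ge2$, and in $d=1$ if $\zeta\ge1$. The corresponding statement for the dynamic exponents remains open.
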